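\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maindefi}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\sfT}{\mathsf{T}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
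\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[Nahm Sums and Laughlin Bundles]{Nahm Sums and Laughlin Bundles on the Moduli Space of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 14C40, 81V70}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We compute the Chern character of the bundle of Laughlin states, and of its multilayer generalizations, over any family of smooth curves and for any number of quasi-holes. It is a coefficient of the exponential of a linear combination of $\kappa$ classes, which is read off from the logarithm of a Nahm sum. A second formula trades particles for quasi-holes and inverts the coupling matrix. For completely filled states this proves, at the level of characteristic classes, the geometric response predicted in physics, central charge included. After a change of variables the single-layer formula has polynomial coefficients. Their positivity shows that, for $g\geq 6$ and at least $2g-1$ particles, the Laughlin bundle over $\calM_g$ is projectively flat exactly when there are no quasi-holes.
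\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Main result}
We give the formulas first; the problem that they solve is described in the following subsection.

Let $\pi:C\to B$ be a smooth projective family of curves of genus $g\geq 1$ over a smooth quasi-projective complex variety, and let $x=c_1(\omega_\pi)$ and $\kappa_j=\pi_\ast(x^{j+1})$. Chow rings have rational coefficients. The involution acting by $(-1)^k$ in codimension $k$ is written $u\mapsto u^\vee$, and $\dg K$ is the vector of diagonal entries of a matrix $K$.

\begin{maindefi}\label{def:main}
For a symmetric rational $n\times n$ matrix $K$, consider the Nahm sum
\begin{equation*}
\Phi_K(z;y)=\sum_{N\in\bN^n}\frac{y^{\frac12(N^{T}KN-N\cdot \dg K)}}{\prod_{\alpha=1}^n(1-y)(1-y^2)\cdots(1-y^{N_\alpha})}\,z^N .
\end{equation*}
Treating $x$ as a formal variable, expand
\begin{equation*}
-x\log\Phi_K(z;e^x)=\sum_{M\neq 0}\Psi_{K,M}(x)\,z^M ;
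\end{equation*}
the $\Psi_{K,M}$ are power series (Theorem \ref{thm:exp}). For $\xi\in A^1(C)^n$, the classes $Z_N(K,\xi)\in A^\ast(B)$ are defined by
\begin{equation}\label{eq:Z}
\sum_{N\in\bN^n}Z_N(K,\xi)\,z^N=\exp\Bigg(\sum_{M\neq0}\pi_\ast\left(e^{M\cdot\xi}\,\Psi_{K,M}(x)\right)z^M\Bigg).
\end{equation}
\end{maindefi}

Now let $K$ be integral, and let $L_1,\ldots,L_n$ be line bundles on $C$, with first Chern classes $\xi=(\xi_\alpha)$ and fiber degrees $d=(d_\alpha)$. Denote by $V$ the Laughlin bundle with coupling matrix $K$ and $N_\alpha$ particles in layer $\alpha$ (Definition \ref{def:V}). Its numbers of \emph{quasi-holes} are the entries of
\begin{equation}\label{eq:p}
p=d-KN-(g-1)\dg K .
\end{equation}
In general $V$ is a virtual bundle. It is the vector bundle of quantum Hall states when $K-I$ is positive semidefinite and all $N_\alpha+p_\alpha\geq g$ (Lemma \ref{lem:vanish}). Laughlin's states at filling $1/\beta$ are the case $n=1$, $K=\beta$.

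\begin{maintheorem}\label{thm:main}
The following hold in $A^\ast(B)$.
\begin{enumerate}[(i)]
\item For all $N\in\bN^n$, we have $\ch V=Z_N(K,\xi)$.
\item If $K$ is invertible, and $N_\alpha\geq 2g-1$ and $p_\alpha\geq0$ for all $\alpha$, then
\begin{equation}\label{eq:dual}
\ch V=(\det K)^g\,e^{\Omega}\,Z_p(K^{-1},\mu)^\vee ,
\end{equation}
where, setting $\eta=K^{-1}\left(\xi-\frac{x}{2}\dg K\right)$,
\begin{equation*}
\Omega=\frac12\,\pi_\ast(\eta^TK\eta)-\frac{n}{24}\,\kappa_1,\qquad \mu=\eta+\frac x2\dg (K^{-1}).
\end{equation*}
\end{enumerate}
\end{maintheorem}

To isolate the dependence on the complex structure, call $(C\to B;L_1,\ldots,L_n)$ a \emph{modular family} if $g\geq2$, the map $B\to\calM_g$ is proper and surjective, and each $\xi_\alpha$ is a rational multiple of $x$ up to a class pulled back from $B$. Powers of $\omega_\pi$ over a level cover of $\calM_g$ are the basic example.

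\begin{maintheorem}\label{thm:flat}
Assume that $K-I$ is positive semidefinite, and that $N_\alpha\geq2g-1$ and $p_\alpha\geq0$ for all $\alpha$.
\begin{enumerate}[(i)]
\item If $p=0$, then $V$ is projectively flat.
\item If $n=1$, $p>0$ and $g\geq6$, then $V$ is not projectively flat on any modular family. More precisely, $2\rk(V)\ch_2(V)\neq c_1(V)^2$ in $H^4(B,\bQ)$.
\item For any $n$, $p\neq0$ and $g\geq6$, the conclusion of (ii) holds once all $N_\alpha$ exceed a bound depending only on $g$, $K$ and $p$.
\end{enumerate}
\end{maintheorem}

\subsection*{Context and motivation}

Laughlin (\cite{Lau}) described the fractional quantum Hall effect by holomorphic wave functions that vanish to order $\beta$ when two particles meet. Halperin (\cite{Halp}) allowed several layers of particles, so that $\beta$ becomes a matrix. On a compact Riemann surface these wave functions form a finite dimensional space, and as the surface and the magnetic line bundle vary they form a vector bundle. The Chern classes of this bundle are transport coefficients. Moving the line bundle measures the Hall conductance, and moving the complex structure measures the Hall viscosity (\cite{ASZ}) and the central charge.

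When the curve is held fixed, the picture is complete for Laughlin states. Klevtsov (\cite{Kle}) wrote $\beta^g$ completely filled states in terms of theta functions. Klevtsov and Zvonkine (\cite{KZ1,KZ2}) computed the Chern character over the Picard variety for every $p$, proving the conjectures of Wen--Niu and Wen--Zee. They proposed projective flatness as a test for a state of matter to be topological, and showed that over the Picard variety unpinned quasi-holes make the test fail. Dupont and Klevtsov (\cite{DK}) computed the Chern character when pinned quasi-holes move on a fixed curve, and Eum (\cite{Eum}) described the corresponding monodromies.

Less was known when the curve moves. For $\beta=1$ the bundle is an exterior power of $\pi_\ast L$, and for completely filled states even the curvature is understood (\cite{KMMW}). For completely filled states with $\beta>1$, the curvature over $\calM_g$ was derived by physical arguments by Klevtsov and Wiegmann (\cite{KW}) and by Bradlyn and Read (\cite{BR}). The prediction for a general matrix $K$ is encoded in the effective action of \cite{WZ,GCYAF}. We know of no earlier formula for a varying curve when $\beta>1$ and $p>0$.

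Theorem \ref{thm:main} lets the curve, the line bundles and the pinned quasi-holes vary at once. For $p=0$ it reads $\ch V=(\det K)^ge^\Omega$. The class $\Omega$ is the predicted response, and its term $-n\kappa_1/24$ is the gravitational anomaly with central charge $n$. This case is close to the classical formula for direct images of theta bundles (\cite[Ch.~I]{FC}), and Theorem \ref{thm:flat}(i) likewise comes from the theory of theta groups. The substance of both theorems lies in the case $p\neq0$. There \eqref{eq:dual} says that the quasi-holes contribute to the Chern character exactly as particles with the fractional coupling $K^{-1}$ would, in agreement with the hierarchy picture of \cite{Hald,Halp2}. Theorem \ref{thm:flat} carries out the test of Klevtsov and Zvonkine in the direction of $\calM_g$.

Two of our techniques come from the study of tautological relations. Pandharipande and Pixton (\cite{PP}) push polynomials in diagonals forward to $\kappa$ classes by summing over connected graphs, and identify the sum with the logarithm of a hypergeometric series. We apply their method to the Riemann--Roch integrand, where the series is a Nahm sum. The change of variables that makes the coefficients polynomial is modeled on one of Ionel (\cite{Ion}). The exchange of $K$ and $K^{-1}$ appears for Nahm sums in \cite{Zag}.

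Our results concern characteristic classes on families of smooth curves. They say nothing about the pointwise curvature of the $L^2$ connection, or about extensions of $V$ to nodal curves.

\subsection*{Organization of the paper}
Section \ref{sec:back} defines the Laughlin bundle and collects the standard facts that we use. Section \ref{sec:gf} sums the Riemann--Roch integrals over all numbers of particles, which gives Theorem \ref{thm:main}(i). In Section \ref{sec:cov} we restrict to one layer and put the answer in polynomial form. Section \ref{sec:holes} proves Theorem \ref{thm:main}(ii) and Theorem \ref{thm:flat}; its first two subsections can be read without Section \ref{sec:cov}. Section \ref{sec:ex} lists explicit formulas.

\section{Background and Preliminaries}\label{sec:back}

This section fixes notation. We refer to \cite{ACGH} for symmetric products and Picard varieties of curves.

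For any base change $C_Y\to Y$ with $Y$ smooth, and $u,v\in A^1(C_Y)^n$, set
\begin{equation*}
\langle u,v\rangle=\sum_{\alpha=1}^n\pi_\ast(u_\alpha v_\alpha)\in A^1(Y).
\end{equation*}
The pairing commutes with base change, and we omit pull-backs from the notation. If $\deg v$ is the vector of fiber degrees and $h\in A^1(Y)^n$, the projection formula gives
\begin{equation}\label{eq:shift}
\langle u+h,v\rangle=\langle u,v\rangle+h\cdot\deg v .
\end{equation}

For $N\in\bN^n$ write $|N|=\sum N_\alpha$ and $N!=\prod N_\alpha!$. Label the particles by $1,\ldots,|N|$, and let $\alpha(i)$ be the layer of particle $i$. We denote by $\pi^N:C^N\to B$ the $|N|$-fold fiber power, and by
\begin{equation*}
\pi^{(N)}:C^{(N)}=\Sym^{N_1}_BC\times_B\cdots\times_B\Sym_B^{N_n}C\to B
\end{equation*}
the product of relative symmetric powers. The quotient map $q:C^N\to C^{(N)}$ is finite and flat of degree $N!$. On $C^N$ we have the diagonals $\Delta_{ij}$, and the pull-backs $x_{(i)}$ and $\xi_{(i)}$ of $x$ and $\xi_{\alpha(i)}$ from the $i$-th factor. The curve over $C^{(N)}$ carries the universal divisors $\calD=(\calD_1,\ldots,\calD_n)$.

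\begin{definition}\label{def:V}
The {\bf Laughlin bundle} is $V=R\pi^{(N)}_\ast\calL$, where
\begin{equation*}
\calL=\bigotimes_\alpha\left(\Nm_{\calD_\alpha}(L_\alpha)\otimes\det(\pi_\ast\calO_{\calD_\alpha})^{K_{\alpha\alpha}}\right)\otimes\bigotimes_{\alpha<\alpha'}\Nm_{\calD_\alpha}\left(\calO(-\calD_{\alpha'})\right)^{K_{\alpha\alpha'}} .
\end{equation*}
\end{definition}

The sections of $\calL$ on a fiber are the sections of $\boxtimes_iL_{\alpha(i)}$ that vanish to order at least $K_{\alpha(i)\alpha(j)}$ along $\Delta_{ij}$, and are symmetric or antisymmetric in layer $\alpha$ according to the parity of $K_{\alpha\alpha}$. Pinning a quasi-hole along a section $\sigma$ of $\pi$ amounts to replacing $L_\alpha$ by $L_\alpha(-\sigma)$.

The first Chern class of $\calL$ makes sense for rational data. For any symmetric rational $K$ and any $\xi\in A^1(C)^n$, put
\begin{equation}\label{eq:Lambda}
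\Lambda_N(K,\xi)=\left\langle\xi-\tfrac x2\dg K,\calD\right\rangle-\tfrac12\langle\calD,K\calD\rangle\in A^1(C^{(N)}).
\end{equation}

\begin{lemma}\label{lem:classes}
Let $\tau(u)=u/(e^u-1)$. Then
\begin{align*}
q^\ast\Lambda_N(K,\xi)&=\sum_i\xi_{(i)}-\sum_{i<j}K_{\alpha(i)\alpha(j)}\Delta_{ij},\\
q^\ast\td(T_{C^{(N)}/B})&=\sfT_N:=\prod_i\tau\Big(x_{(i)}-\sum_{j<i,\ \alpha(j)=\alpha(i)}\Delta_{ij}\Big).
\end{align*}
In the setting of Definition \ref{def:V}, we have $c_1(\calL)=\Lambda_N(K,\xi)$.
\end{lemma}

\begin{proof}
Over $C^N$ the divisor $\calD_\alpha$ is the sum of the tautological sections $\sigma_i$ with $\alpha(i)=\alpha$. The first formula follows from $\pi_\ast(\sigma_i\sigma_j)=\Delta_{ij}$ and $\pi_\ast(\sigma_i^2)=-x_{(i)}$.

For a line bundle $L$ on $C$, the bundle $q^\ast\pi_\ast(L|_{\calD_\alpha})$ is filtered, with one quotient $\sigma_i^\ast L(-\sum_j\sigma_j)$ for each particle $i$ of layer $\alpha$; the sum runs over the earlier particles of that layer. The relative cotangent bundle of $C^{(N)}$ is $\bigoplus_\alpha\pi_\ast(\omega_\pi|_{\calD_\alpha})$, so $L=\omega_\pi$ gives the second formula. Taking $L=\calO$ shows that $q^\ast c_1(\calL)=q^\ast\Lambda_N$, and $q^\ast$ is injective.
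\end{proof}

We define, again for rational data,
\begin{equation}\label{eq:I}
\calI_N(K,\xi)=\frac1{N!}\,\pi^N_\ast\left(e^{q^\ast\Lambda_N(K,\xi)}\,\sfT_N\right).
\end{equation}
In the setting of Definition \ref{def:V}, Grothendieck--Riemann--Roch and Lemma \ref{lem:classes} give
\begin{equation}\label{eq:grr}
\ch V=\calI_N(K,\xi).
\end{equation}

Let $\calU_\alpha$ be Poincar\'e bundles for the factors of $\Pic^0(C/B)^n$, and let $\gamma^0=(c_1(\calU_\alpha))$. By \eqref{eq:shift}, the class
\begin{equation}\label{eq:theta}
\theta_K=-\tfrac12\langle\gamma^0,K\gamma^0\rangle
\end{equation}
does not depend on their choice. On a fiber, write the principal polarization of the Jacobian as $\sum_{i=1}^g a_i\wedge b_i$. The standard expression for the Poincar\'e class (\cite[Ch.~VIII, \S2]{ACGH}) gives
\begin{equation}\label{eq:thetafiber}
\theta_K=\sum_{i=1}^g\sum_{\alpha,\alpha'}K_{\alpha\alpha'}\,a_i^\alpha\wedge b_i^{\alpha'},\qquad\text{hence}\qquad\int e^{\theta_K}=(\det K)^g .
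\end{equation}
This class is nef when $K$ is positive semidefinite, and ample when $K$ is positive definite.

The next lemma extends the vanishing argument of \cite{KZ2} to several layers.

\begin{lemma}\label{lem:vanish}
If $K-I$ is positive semidefinite and $N_\alpha+p_\alpha\geq g$ for all $\alpha$, then $\calL$ has no higher cohomology on the fibers of $\pi^{(N)}$. In particular $V$ is a vector bundle.
\end{lemma}

\begin{proof}
We may assume that $B$ is a point. Fix $o\in C$, and let $h_\alpha$ be the class of the locus where $\calD_\alpha$ contains $o$; it is ample on the $\alpha$-th factor. Writing $\calD=(\calD-No)+No$ in \eqref{eq:Lambda}, we find that $c_1(\calL)$ is numerically $p\cdot h+\theta_K$, with $\theta_K$ pulled back by the Abel--Jacobi map.

By the proof of Lemma \ref{lem:classes}, the canonical class of $C^{(N)}$ is $\Lambda_N(I,(x,\ldots,x))$, which is numerically $\sum(g-1-N_\alpha)h_\alpha+\theta_I$. The difference
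\begin{equation*}
\sum_\alpha(N_\alpha+p_\alpha-g+1)h_\alpha+\theta_{K-I}
\end{equation*}
is ample, and Kodaira vanishing applies.
\end{proof}

We need two facts about $\kappa$ classes. The first concerns the Hodge bundle $\bE=\pi_\ast\omega_\pi$. Mumford (\cite[\S5]{Mum83}) proved that $c_1(\bE)=\kappa_1/12$ and that $\ch_{2k}(\bE)=0$ for $k>0$. Since $\log\tau(u)+u/2$ is an even series without constant term, it follows that
\begin{equation}\label{eq:mumford}
\td(\bE^\vee)=e^{-\kappa_1/24}.
\end{equation}
The second combines the algebraic independence of the stable $\kappa$ classes with the stability theorem, by which stable cohomology injects in degrees at most $2g/3$.

\begin{proposition}[\cite{Mil,Bol}]\label{prop:indep}
For $g\geq6$, the classes $\kappa_1^2$ and $\kappa_2$ are linearly independent in $H^4(\calM_g,\bQ)$.
\end{proposition}

They remain independent on the base of a modular family, because pull-back along a proper surjective map from a smooth quasi-projective variety to $\calM_g$ is injective in rational cohomology.

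\begin{remark}
Modular families exist for all degrees $d$. Choose a finite \'etale cover of $\calM_g$ by a variety over which $\omega_\pi$ has a $(2g-2)$-th root in the relative Picard scheme, and let $B$ be the universal curve over it. The family over $B$ has a section, so the root is represented by a line bundle. Take the $L_\alpha$ to be its powers.
\end{remark}

\section{Generating Functions and Nahm Sums}\label{sec:gf}

In this section we evaluate all the integrals \eqref{eq:I} together. By \eqref{eq:grr}, the following statement contains Theorem \ref{thm:main}(i).

\begin{theorem}\label{thm:exp}
For every symmetric rational matrix $K$, the series $\Psi_{K,M}$ belong to $\bQ[[x]]$. For all $N\in\bN^n$ and $\xi\in A^1(C)^n$,
\begin{equation*}
\calI_N(K,\xi)=Z_N(K,\xi).
\end{equation*}
\end{theorem}

\begin{remark}
The mechanism can be seen with two particles. View the integrand as a series $F(\Delta)$ in the diagonal. The term $F(0)$ pushes forward to a product of two one-particle integrals. Since $\Delta^2=-x\Delta$, what remains is
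\begin{equation*}
\Delta\cdot\frac{F(-x)-F(0)}{-x},
\end{equation*}
an integral over one copy of $C$. So the integrand only needs to be known at $\Delta=0$, where it factors, and at $\Delta=-x$, where the Todd class becomes $\tau(x)\tau(2x)$. This is the origin of the denominator $(1-y)(1-y^2)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $S$ be the ordered set of particles. Regard the integrand of \eqref{eq:I}, written as in Lemma \ref{lem:classes}, as a power series $F_S$ in independent variables $\xi_{(i)},x_{(i)},\Delta_{ij}$. Every subset $A\subseteq S$ inherits an order and layers, and so has its own series $F_A$. Up to renaming the variables, $F_A$ depends only on the vector $M\in\bN^n$ counting the elements of $A$ in each layer.

A monomial in $F_A$ determines a graph on $A$, with one edge $\{i,j\}$ for each factor $\Delta_{ij}$. Let $F_A^\circ$ be the sum of the terms whose graph is connected. Given a partition $\calP$ of $S$, setting $\Delta_{ij}=0$ for $i,j$ in different blocks turns $F_S$ into $\prod_{A\in\calP}F_A$. This substitution does not affect the terms whose connected components are the blocks of $\calP$. Sorting all terms by their components, we obtain
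\begin{equation}\label{eq:partitions}
F_S=\sum_{\calP}\prod_{A\in\calP}F_A^\circ .
\end{equation}
We apply two operations to \eqref{eq:partitions}.

The first is push-forward to $B$. It is multiplicative on classes pulled back from disjoint sets of factors. Writing $F_M^\circ$ for $F_A^\circ$, the exponential formula gives
\begin{equation}\label{eq:exp1}
\sum_N\calI_N(K,\xi)z^N=\exp\Bigg(\sum_{M\neq0}\frac{z^M}{M!}\,\pi^M_\ast F_M^\circ\Bigg).
\end{equation}

The second is the substitution $\ev$ given by $\xi_{(i)}\mapsto0$, $x_{(i)}\mapsto x$ and $\Delta_{ij}\mapsto-x$, with $x$ a formal variable. With $y=e^x$, the $k$-th particle of a layer contributes the Todd factor $\tau(kx)=-kx/(1-y^k)$. The exponential becomes $y$ raised to the power
\begin{equation*}
\sum_{i<j}K_{\alpha(i)\alpha(j)}=\tfrac12(N^TKN-N\cdot\dg K).
\end{equation*}
Thus $(-x)^{-|N|}\ev(F_S)/N!$ is the coefficient of $z^N$ in $\Phi_K(z;e^x)$. The exponential formula applied to \eqref{eq:partitions} now gives
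\begin{equation}\label{eq:exp2}
\Psi_{K,M}(x)=\frac1{M!}(-x)^{1-|M|}\ev(F_M^\circ).
\end{equation}
A connected graph on $|M|$ vertices has at least $|M|-1$ edges, so \eqref{eq:exp2} is a power series.

It remains to compare the two operations. In a monomial of $F_M^\circ$, choose a spanning tree. Its $|M|-1$ diagonals meet transversally in the small diagonal $C\subseteq C^M$. There every remaining $\Delta_{ij}$ restricts to $-x$, every $x_{(i)}$ to $x$, and $\sum\xi_{(i)}$ to $M\cdot\xi$. Hence
\begin{equation*}
\frac1{M!}\pi^M_\ast F_M^\circ=\pi_\ast\left(e^{M\cdot\xi}\,\Psi_{K,M}(x)\right),
\end{equation*}
and \eqref{eq:exp1} becomes \eqref{eq:Z}.
\end{proof}

\section{Change of Variables}\label{sec:cov}

In this section there is one layer, and $K=b$ is any rational number. We shall need both $b=\beta$, for particles, and $b=1/\beta$, for quasi-holes. In \eqref{eq:Z} each class
\begin{equation*}
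\kappa_{i,j}=\pi_\ast(\xi^ix^j)\in A^{i+j-1}(B)
\end{equation*}
is multiplied by an infinite series in $z$. We show that for $i+j\geq2$ this series is a polynomial in a suitable variable.

Define $t$ and $s$ in $z\bQ[[z]]$ by
\begin{equation}\label{eq:cov}
z=t(1+t)^{b-1},\qquad s=\frac{t}{1+bt},
\end{equation}
and set
\begin{equation*}
m=b(1-b),\qquad\epsilon=1-2b,\qquad P=s+\epsilon s^2-ms^3=\frac{t(1+t)}{(1+bt)^3}.
\end{equation*}
The operator $D=z\partial_z$ becomes
\begin{equation}\label{eq:D}
D=\frac{t(1+t)}{1+bt}\,\partial_t=P\,\partial_s .
\end{equation}
It is invertible on series without constant term. Let $\Psi=-x\log\Phi_b(z;e^x)$, and consider
\begin{equation*}
\rho=\log\frac{\Phi_b(z;e^x)}{\Phi_b(e^xz;e^x)}=\frac{e^{xD}-1}{x}\,\Psi=\sum_{j\geq0}\rho_j\,x^j .
\end{equation*}
The exponent in \eqref{eq:Z} is then
\begin{equation}\label{eq:exponent}
\pi_\ast\left(e^{\xi D}\Psi\right)=\pi_\ast\left(e^{\xi D}\,\tau(xD)\,D^{-1}\rho\right).
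\end{equation}

\begin{lemma}\label{lem:rho}
We have $\rho_0=\log(1+t)$, $D\rho_0=s$ and $\rho_1=\frac m2s^2$. For $j\geq2$, the series $\rho_j$ is a polynomial in $s$ divisible by $P$.
\end{lemma}

\begin{proof}
Comparing coefficients shows that $\Phi_b(z;y)-\Phi_b(yz;y)=z\,\Phi_b(y^bz;y)$. After division by $\Phi_b(z;y)$, this reads
\begin{equation}\label{eq:diff}
1-e^{-\rho}=z\,e^{-G(xD)\rho},
\end{equation}
where
\begin{equation*}
G(u)=\frac{e^{bu}-1}{e^u-1}=b-\frac m2u+\frac{m\epsilon}{12}u^2+\frac{m^2}{24}u^3+\cdots .
\end{equation*}
At $x=0$, equation \eqref{eq:diff} says that $e^{\rho_0}-1$ satisfies the first equation of \eqref{eq:cov}. So $\rho_0=\log(1+t)$, and $D\rho_0=s$ by \eqref{eq:D}.

Let $f_k$ be the $k$-th derivative of $\log(1-e^{-u})$ at $u=\rho_0$. Then $f_1=1/t=1/s-b$, and $f_{k+1}=-f_1(1+f_1)\,\partial f_k/\partial f_1$. Hence for $k\geq2$, $f_k$ is the product of $f_1(1+f_1)=P/s^3$ with a polynomial of degree $k-2$ in $f_1$. In particular,
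\begin{equation}\label{eq:fk}
f_2=-\frac{P}{s^3},\qquad f_3=\frac{(2+\epsilon s)P}{s^4},\qquad s^{k+1}f_k\in P\,\bQ[s]\quad(k\geq2).
\end{equation}
Divide \eqref{eq:diff} by its value at $x=0$ and take logarithms. Since $f_1+b=1/s$, we get
\begin{equation}\label{eq:rec}
\rho-\rho_0=-s\Bigg(\sum_{k\geq2}\frac{f_k}{k!}(\rho-\rho_0)^k+\left(G(xD)-b\right)\rho\Bigg).
\end{equation}
The coefficient of $x^j$ on the right involves only $\rho_0,\ldots,\rho_{j-1}$. For $j=1$ it is $\frac m2sD\rho_0=\frac m2s^2$.

Let $j\geq2$. By induction $\rho_1,\ldots,\rho_{j-1}$ are polynomials divisible by $s$, so the sum over $k$ contributes an element of $P\,\bQ[s]$ by \eqref{eq:fk}. The other terms are multiples of $sD^i\rho_{j-i}$ with $1\leq i\leq j$. Each $D^i\rho_{j-i}$ is obtained by applying $D$ to a polynomial in $s$, and so is divisible by $P$.
\end{proof}

Denote by $\sfB_l(a)$ the Bernoulli polynomials, so that $e^{au}\tau(u)=\sum\sfB_l(a)u^l/l!$.

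\begin{theorem}\label{thm:poly}
For $i+j\geq2$, the series
\begin{equation*}
W_{i,j}=\frac1{i!}\sum_{l=0}^j\frac{\sfB_l(0)}{l!}\,D^{i+l-1}\rho_{j-l}
\end{equation*}
is a polynomial in $s$. With $p=\deg\xi-b(N+g-1)$, we have
\begin{equation}\label{eq:poly}
Z_N(b,\xi)=[t^N]\;(1+bt)^g(1+t)^{N+p-g}\exp\Bigg(\sum_{i+j\geq2}W_{i,j}(s)\,\kappa_{i,j}\Bigg).
\end{equation}
\end{theorem}

\begin{proof}
Polynomiality follows from Lemma \ref{lem:rho}, since $D^{-1}\rho_k=\int_0^s(\rho_k/P)\,ds$.

The coefficient of $\kappa_{i,j}$ in \eqref{eq:exponent} is given by the expression $W_{i,j}$ for all $i$ and $j$. We have $\kappa_{0,0}=0$, $\kappa_{1,0}=\deg\xi$ and $\kappa_{0,1}=2g-2$, and
\begin{equation*}
W_{1,0}=\log(1+t),\qquad W_{0,1}=D^{-1}\rho_1-\tfrac12\rho_0=\tfrac12\log(1+bt)-\tfrac{1+b}2\log(1+t).
\end{equation*}
These terms contribute the factor $(1+t)^{\deg\xi-(1+b)(g-1)}(1+bt)^{g-1}$ to \eqref{eq:Z}. Finally, changing variables in the residue of $Fz^{-N-1}dz$ shows that
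\begin{equation*}
[z^N]\,F=[t^N]\;F\cdot(1+t)^{(1-b)N-1}(1+bt)
\end{equation*}
for any series $F$. The product of the two factors is $(1+bt)^g(1+t)^{N+p-g}$.
\end{proof}

\section{Quasi-holes and Projective Flatness}\label{sec:holes}

To pass from particles to quasi-holes, we factor $\pi^{(N)}$ through the Abel--Jacobi map. The push-forward to the Picard scheme is a symmetric power, which we rewrite as an integral over the positions of the quasi-holes. After the order of integration is exchanged, the integral over the Picard scheme is Gaussian.

For the identities in the first two subsections we may assume that $\pi$ has a section. Indeed, it acquires one after base change along $C\to B$, and $A^\ast(B)\to A^\ast(C)$ is injective. We write
\begin{equation*}
f:J=\Pic^{N_1}(C/B)\times_B\cdots\times_B\Pic^{N_n}(C/B)\to B,
\end{equation*}
choose Poincar\'e bundles $\calU_\alpha$ on $C_J$, and set $\gamma=(c_1(\calU_\alpha))$. We abbreviate $\|u\|^2=\langle u,Ku\rangle$.

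\subsection{A Gaussian integral}
The proof of the next lemma is the usual weight argument for abelian schemes (compare \cite{DM}).

\begin{lemma}\label{lem:gauss}
Let $Y$ be a smooth variety over $B$, and let $\zeta\in A^1(C_Y)^n$ satisfy $\deg\zeta=N$. Then, for $f:J_Y\to Y$,
\begin{equation*}
f_\ast\exp\left(-\tfrac12\|\gamma-\zeta\|^2\right)=(\det K)^g .
\end{equation*}
\end{lemma}

\begin{proof}
Put $\Theta=-\frac12\|\gamma-\zeta\|^2$, and let $f^0:J^0=\Pic^0(C_Y/Y)^n\to Y$. Choose an integer $r>0$ and line bundles $M_\alpha$ on $C_Y$ with $c_1(M_\alpha)=r\zeta_\alpha$. The bundles $\calU_\alpha^r\otimes M_\alpha^{-1}$ define a finite flat map $\phi:J_Y\to J^0$ of degree $r^{2gn}$. By \eqref{eq:shift}, the class \eqref{eq:theta} satisfies $\phi^\ast\theta_K=r^2\Theta$. Therefore
\begin{equation*}
r^{2k}f_\ast(\Theta^k)=r^{2gn}f^0_\ast(\theta_K^k).
\end{equation*}
The same reasoning for multiplication by $2$ on $J^0$ gives $4^kf^0_\ast(\theta_K^k)=4^{gn}f^0_\ast(\theta_K^k)$. Hence $f_\ast(\Theta^k)=0$ unless $k=gn$. For $k=gn$ the push-forward is a number, which is computed on a fiber by \eqref{eq:thetafiber}.
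\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part (i) was proved in Section \ref{sec:gf}. Assume the hypotheses of (ii).

Since $N_\alpha\geq2g-1$, the bundle $\calU_\alpha$ has no higher direct image on $J$, and $E_\alpha=\pi_\ast\calU_\alpha$ is a vector bundle of positive rank. The space $C^{(N)}$ is the fiber product over $J$ of the bundles of lines $\bP(E_\alpha)$. If $h_\alpha$ is the hyperplane class of $\bP(E_\alpha)$, then $\calD=\gamma+h$.

By \eqref{eq:p} we have $\deg(K\eta)=KN+p$. Completing the square in \eqref{eq:Lambda} and using \eqref{eq:shift}, we find
\begin{equation}\label{eq:square}
c_1(\calL)=\tfrac12\|\eta\|^2-\tfrac12\|\calD-\eta\|^2=\tfrac12\|\eta\|^2-\tfrac12\|\gamma-\eta\|^2+p\cdot h .
\end{equation}
We apply Grothendieck--Riemann--Roch to $C^{(N)}\to J$, and then to $f$. As $p_\alpha\geq0$, the first step replaces $e^{p\cdot h}$ by $\prod\ch\Sym^{p_\alpha}E_\alpha^\vee$. The relative tangent bundle of $f$ is $(\bE^\vee)^{\oplus n}$, whose Todd class is $e^{-n\kappa_1/24}$ by \eqref{eq:mumford}. Thus
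\begin{equation}\label{eq:step1}
\ch V=e^\Omega\,f_\ast\Big(e^{-\frac12\|\gamma-\eta\|^2}\prod_\alpha\ch\Sym^{p_\alpha}E_\alpha^\vee\Big).
\end{equation}

By the K\"unneth formula, $\bigotimes\Sym^{p_\alpha}E_\alpha$ is itself a Laughlin bundle. It belongs to the family $C_J\to J$, with line bundles $\calU_\alpha$, zero coupling matrix, and $p_\alpha$ particles in layer $\alpha$. Let $H=(H_\alpha)$ be the universal divisors over $C^p$, so that $\deg H=p$. Dualizing \eqref{eq:grr} for this bundle gives
\begin{equation}\label{eq:step2}
\prod_\alpha\ch\Sym^{p_\alpha}E_\alpha^\vee=\frac{(-1)^{|p|}}{p!}\,\pi^p_\ast\left(e^{-\langle\gamma,H\rangle}\,\sfT_p^\vee\right).
\end{equation}
The sign appears because $\pi^p_\ast$ lowers codimension by $|p|$.

Substitute \eqref{eq:step2} in \eqref{eq:step1}, and push forward from $J\times_BC^p$ to $C^p$ first. The vector $\zeta=\eta-K^{-1}H$ has degree $N$, and
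\begin{equation*}
-\tfrac12\|\gamma-\eta\|^2-\langle\gamma,H\rangle=-\tfrac12\|\gamma-\zeta\|^2-\left(\langle\eta,H\rangle-\tfrac12\langle H,K^{-1}H\rangle\right).
\end{equation*}
The expression in parentheses comes from $C^p$. By \eqref{eq:Lambda} and the definition of $\mu$, it equals $q^\ast\Lambda_p(K^{-1},\mu)$. Lemma \ref{lem:gauss}, with $Y=C^p$, now yields
\begin{align*}
\ch V&=(\det K)^ge^\Omega\,\frac{(-1)^{|p|}}{p!}\,\pi^p_\ast\left(e^{-q^\ast\Lambda_p(K^{-1},\mu)}\,\sfT_p^\vee\right)\\
&=(\det K)^ge^\Omega\,\calI_p(K^{-1},\mu)^\vee .
\end{align*}
Theorem \ref{thm:exp}, applied to the rational matrix $K^{-1}$, completes the proof. \qed

\subsection{The coefficients of $\kappa_1$ and $\kappa_2$}
We return to the notation of Section \ref{sec:cov}, and take the divisor class to be $ax$ with $a\in\bQ$. By \eqref{eq:exponent}, the exponent in \eqref{eq:poly} becomes
\begin{equation}\label{eq:Tj}
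\sum_{j\geq1}T_j(s)\,\kappa_j,\qquad T_j=\sum_{l=0}^{j+1}\frac{\sfB_l(a)}{l!}\,D^{l-1}\rho_{j+1-l}.
\end{equation}

\begin{lemma}\label{lem:T}
Let $w=a-\frac12$. Then
\begin{align*}
T_1&=\tfrac1{24}\left((12w^2-1)s+m(12w-\epsilon)s^2+5m^2s^3\right),\\
T_2&=\tfrac1{48}\,P\cdot\left(u_0+u_1ms+u_2m^2s^2+u_3m^3s^3\right),
\end{align*}
where
\begin{equation*}
u_0=2w(4w^2-1),\quad u_1=24w^2-4\epsilon w-2-m,\quad u_2=5(6w-\epsilon),\quad u_3=15 .
\end{equation*}
If $0\leq b\leq1$ and $a>1$, then $m\geq0$ and all the $u_i$ are positive.
\end{lemma}

\begin{proof}
The coefficients of $x^2$ and $x^3$ in \eqref{eq:rec} are
\begin{align*}
\rho_2&=-s\left(\tfrac12f_2\rho_1^2-\tfrac m2D\rho_1+\tfrac{m\epsilon}{12}P\right),\\
\rho_3&=-s\left(f_2\rho_1\rho_2+\tfrac16f_3\rho_1^3-\tfrac m2D\rho_2+\tfrac{m\epsilon}{12}D^2\rho_1+\tfrac{m^2}{24}DP\right).
\end{align*}
Inserting \eqref{eq:fk} and $D\rho_1=msP$, we obtain
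\begin{align*}
\rho_2/P&=-\tfrac1{12}m\epsilon s+\tfrac58m^2s^2,\\
\rho_3/P&=m^2\left(-\tfrac1{24}s-\tfrac38\epsilon s^2+\left(\tfrac43m-\tfrac5{12}\epsilon^2\right)s^3+\tfrac{25}{12}m\epsilon s^4-\tfrac{15}8m^2s^5\right).
\end{align*}
Integration in $s$ gives
\begin{align*}
D^{-1}\rho_2&=-\tfrac1{24}m\epsilon s^2+\tfrac5{24}m^2s^3,\\
D^{-1}\rho_3&=-\tfrac1{48}m^2sP\left(1+5\epsilon s-15ms^2\right).
\end{align*}
We have $\sfB_1(a)=w$, $\sfB_2(a)=w^2-\frac1{12}$ and $\sfB_3(a)=w^3-\frac w4$. So \eqref{eq:Tj} reads
\begin{align*}
T_1&=\tfrac12\left(w^2-\tfrac1{12}\right)s+w\rho_1+D^{-1}\rho_2,\\
T_2&=\tfrac16\left(w^3-\tfrac w4\right)P+\tfrac12\left(w^2-\tfrac1{12}\right)msP+w\rho_2+D^{-1}\rho_3,
\end{align*}
and collecting powers of $s$ gives the stated formulas.

Under the last hypothesis we have $0\leq m\leq\frac14$, $|\epsilon|\leq1$ and $w>\frac12$. Then $u_0>0$, $u_1\geq24w^2-4w-\frac94>\frac74$ and $u_2>10$.
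\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}
By Lemma \ref{lem:vanish}, $V$ is a vector bundle.

For (i), formula \eqref{eq:square} shows that $\calL$ is trivial on the fibers of $C^{(N)}\to J$, which are products of projective spaces. So $\calL$ descends to a line bundle $\calL_0$ on $J$, and $V=f_\ast\calL_0$. On each fiber of $f$, the bundle $\calL_0$ has the ample class $\theta_K$. The translations that preserve $\calL_0$ fiberwise form a finite \'etale group scheme over $B$, which acts on $\bP(V)$.

On each fiber this projective representation is irreducible, and it is determined by its commutator pairing (\cite[\S1]{Mum66}). The pairing is locally constant, so $\bP(V)$ has local analytic trivializations in which the action is constant. Two such trivializations differ by a map to the centralizer of the group in $\mathrm{PGL}$, and this centralizer is finite by Schur's lemma. Hence $\bP(V)$ is flat. (For the description of the connection by the heat equation, see \cite{Wel}.)

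For (ii) and (iii), recall that by Chern--Weil theory a projectively flat bundle has $2\rk\cdot\ch_2-c_1^2=0$ in rational cohomology. This class is unchanged when the Chern character is dualized, or multiplied by the exponential of a divisor class. Adding a class $v$ from $B$ to $\mu$ multiplies $Z_p(K^{-1},\mu)$ by $e^{p\cdot v}$. By \eqref{eq:dual}, on a modular family it is therefore enough to treat
\begin{equation*}
Z=Z_p(K^{-1},ax),\qquad a=\frac{\deg\mu}{2g-2}=\frac{N+K^{-1}p+(g-1)\dg (K^{-1})}{2g-2}.
\end{equation*}
The class $Z$ is given by a polynomial in $\kappa_1,\kappa_2,\ldots$. Let $R$ be its constant term and $A$ its coefficient of $\kappa_2$. The class $2\rk\cdot\ch_2-c_1^2$ formed from $Z$ is $2RA\,\kappa_2$ plus a multiple of $\kappa_1^2$. By Proposition \ref{prop:indep}, it suffices to prove that $R>0$ and $A>0$.

In case (ii) we have $K=\beta\geq1$. Put $b=1/\beta$. Then $\deg\mu-b(p+g-1)=N$, so Theorem \ref{thm:poly} applies with the roles of $N$ and $p$ exchanged:
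\begin{equation}\label{eq:Zhole}
Z=[t^p]\;(1+bt)^g(1+t)^{N+p-g}\exp\Big(\sum_{j\geq1}T_j(s)\kappa_j\Big).
\end{equation}
This shows that $R>0$. Since $s^iP=t^{i+1}(1+t)(1+bt)^{-i-3}$, Lemma \ref{lem:T} gives
\begin{equation*}
A=\frac1{48}\sum_{i=0}^3u_im^i\,[t^{p-i-1}]\;(1+bt)^{g-i-3}(1+t)^{N+p-g+1}.
\end{equation*}
Here $0<b\leq1$ and $a\geq N/(2g-2)>1$, so $m\geq0$ and all $u_i>0$. As $g\geq6$, the exponents of $1+bt$ and $1+t$ are non-negative integers, and every summand is non-negative. The summand $i=0$ is positive, because $0\leq p-1\leq N+p-2$. Hence $A>0$.

In case (iii), fix $g$, $K$ and $p$, and let all $N_\alpha$ tend to infinity. Then all $a_\alpha$ tend to infinity as well. Put $\chi=2g-2$, and let $r_M$ and $c_M$ be the coefficients of $x$ and $x^3$ in $e^{(M\cdot a)x}\Psi_{K^{-1},M}(x)$. By \eqref{eq:Z},
\begin{equation*}
R=R^{(p)},\qquad A=\sum_{0\neq M\leq p}c_MR^{(p-M)},\qquad\text{where}\quad\sum_{k\in\bN^n}R^{(k)}z^k=\exp\Big(\chi\sum_{M\neq0}r_Mz^M\Big).
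\end{equation*}
If $M$ is the $\alpha$-th basis vector, then $\Psi_{K^{-1},M}=\tau$, so $r_M\sim a_\alpha$ and $c_M\sim a_\alpha^3/6$. If $|M|\geq2$ and $M\leq p$, then $M\cdot a=o(a^M)$. In that case
\begin{equation*}
r_M=o(a^M),\qquad c_M=o\Big(a^M\sum_\alpha p_\alpha a_\alpha^2\Big).
\end{equation*}
It follows that $R^{(k)}\sim\chi^{|k|}a^k/k!$ for $k\leq p$, and that
\begin{equation*}
\frac AR\sim\frac1{6\chi}\sum_\alpha p_\alpha a_\alpha^2 .
\end{equation*}
Thus $R$ and $A$ are positive once all $N_\alpha$ are large. \qed

\begin{remark}
The argument for (ii) and (iii) needs $\kappa_1^2$ and $\kappa_2$ to be independent, and it leaves the genera $g\leq5$ undecided.
\end{remark}

\section{Formulas for Laughlin States}\label{sec:ex}

We end with some special cases of Theorem \ref{thm:main} for one layer, with $K=\beta\geq1$ and $N\geq2g-1$. Here
\begin{equation*}
\Omega=\frac1{2\beta}\,\kappa_{2,0}-\frac12\,\kappa_{1,1}+\frac{3\beta-1}{24}\,\kappa_1,\qquad\mu=\frac1\beta\Big(\xi-\frac{\beta-1}2x\Big).
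\end{equation*}
For at most two quasi-holes, the factors $Z_p=Z_p(1/\beta,\mu)$ in $\ch V=\beta^ge^\Omega Z_p^\vee$ are:
\begin{align*}
Z_0&=1,\\
Z_1&=\pi_\ast\left(\frac{x\,e^\mu}{e^x-1}\right),\\
Z_2&=\frac12Z_1^2+\pi_\ast\left(\frac{x\,e^{2\mu}\,(1+e^x-2e^{x/\beta})}{2(1-e^x)(1-e^{2x})}\right).
\end{align*}

For $L=\omega_\pi^\ell$ and any $p\geq0$, the slope follows from \eqref{eq:Zhole} and Lemma \ref{lem:T}. Take $b=1/\beta$, $w=(2\ell+1)/(2\beta)-1$ and $R_i=[t^{p-i}](1+bt)^{g-i}(1+t)^{N+p-g}$. Then
\begin{equation*}
\frac{c_1(V)}{\rk V}=\left(\frac{3(2\ell-\beta)^2}{\beta}-1-\frac{(12w^2-1)R_1+m(12w-\epsilon)R_2+5m^2R_3}{R_0}\right)\frac{\kappa_1}{24}.
\end{equation*}
For $p=0$ the last fraction vanishes. What is left is $-c_H\kappa_1/24$ with $c_H=1-3(2\ell-\beta)^2/\beta$, the coefficient predicted in \cite{KW} for particles of spin $\ell$.

Over the Picard variety of a fixed curve, with a normalized Poincar\'e bundle, the only class $\kappa_{i,j}$ with $i+j\geq2$ that survives in cohomology is $\kappa_{2,0}=-2\theta$. Formula \eqref{eq:poly} with $b=\beta$ then reduces to the theorem of \cite{KZ2}:
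\begin{equation*}
\ch V=[t^N]\;(1+\beta t)^g(1+t)^{N+p-g}\,e^{-\theta t/(1+\beta t)} .
\end{equation*}

Finally, we compare the two parts of Theorem \ref{thm:main} in codimension one, for $p=0$. With $b=\beta$,
\begin{equation*}
W_{2,0}=\frac s2,\qquad W_{1,1}=\frac{ms^2-s}2,\qquad W_{0,2}=\frac{2s-m(6+\epsilon)s^2+5m^2s^3}{24}.
\end{equation*}
For $i\leq g$, the coefficient extraction in \eqref{eq:poly} sends $s^i$ to $\beta^{g-i}$. So for $g\geq3$ it evaluates these polynomials at $s=1/\beta$ and multiplies by $\beta^g$, which returns $\beta^g\Omega$. For $g=2$ it returns
\begin{equation*}
\beta^2\Omega-\frac5{24}\,\beta(1-\beta)^N\kappa_1 .
\end{equation*}
Thus the duality between particles and quasi-holes is not an identity of polynomials in the $\kappa_{i,j}$. Here, for $\beta\geq2$, it is equivalent to the known vanishing of $\kappa_1$ on $\calM_2$.

\end{document}
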